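# On the complete Lie point symmetry classification of Liénard type equations of arbitrary degree in the velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Lie point symmetries of $\ddot x+\sum_{j=0}^n f_j(x)\dot x^j=0$ for every degree $n$. For $n\le3$ the dimension of the symmetry algebra is read off from two invariants, and all equations with more than one symmetry are listed and solved. This answers a problem of Figula, Horváth, Milkovszki and Muzsnay. The published classification of the mixed quadratic-linear equation turns out to be incomplete. We give the three missing families, one of which has the algebra $sl(2,\mathbb R)$. We then extend the classification of this equation to arbitrary smooth coefficients on a whole interval, singular points included. We also prove that the new families contain no Liénard equation with coefficients meromorphic in the plane. For $n\ge4$ we complete the known list by further two and three parameter cases.

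## I. INTRODUCTION

### A. Motivation

A second point symmetry makes an autonomous second order equation integrable by quadratures. It is therefore natural to ask which of the Liénard type equations
$$\ddot x+\sum_{j=0}^n f_j(x)\dot x^j=0\tag{1}$$
have one. For $n\le3$ we write
$$\ddot x+k(x)\dot x^3+f(x)\dot x^2+g(x)\dot x+h(x)=0.\tag{2}$$

Pandey *et al.* [1] treated $k=f=0$. Tiwari, Pandey, Senthilvelan and Lakshmanan [2] treated the mixed case $k=0$. They concluded that every symmetry $\xi\partial_t+\eta\partial_x$ of a non-linearizable equation is fibre preserving ($\xi_x=0$). From this they obtained three families with two symmetries, and no equation with three symmetries when $f,g\neq0$. These conclusions do not hold in general. The equation
$$x\ddot x+\dot x^2+3\dot x+2=0\tag{3}$$
is not linearizable, and it admits
$$\partial_t,\qquad t\partial_t+x\partial_x,\qquad (t^2-\tfrac14x^2)\partial_t+(2t+x)x\,\partial_x .$$

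Figula *et al.* [3] studied $n\ge4$ and found at most two symmetries. They posed as open problems the solution of their equations and the whole case $n=3$. A function of integration is omitted in their derivation, and $\ddot x=\dot x^n$ in fact has three symmetries.

The general theory of equations cubic in the first derivative goes back to Lie, Liouville and Tresse [4–6]. Normal forms under all point transformations are given in [7]. Kartak [8] and Bagderina [9] gave tests by differential invariants at generic points. These works do not list the members of the classes above. The closest result is that of Giné and Sinelshchikov [10]. They determined the dimension of the algebra of (2), the value three included, when $h\ne0$ and the invariant $s$ below vanishes identically.

### B. Outcome

The coefficients are real and smooth on an open interval $I$, and $\mathfrak g$ denotes the algebra of point symmetries on $\mathbb R\times I$. For (2) put
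$$q=3h'+3fh-g^2,\qquad s=kh^2-\tfrac13fgh+\tfrac2{27}g^3+\tfrac13(hg'-gh'),\qquad D=h\frac{d}{dx}.\tag{4}$$
Here $s$ is Liouville's invariant of the Abel equation, and both $q$ and $s$ are used in [10].

We call $I$ *regular* if each of $h,q',s'$ is either identically zero or nowhere zero on it. Regular subintervals cover an open dense set. For analytic coefficients any one of them determines $\mathfrak g$ (Lemma 1).

Two equations (2) are *equivalent* if they are related by $T=\alpha t-\phi(x)$, $z=z(x)$, with $\alpha$ constant. A real polynomial $P$ is *admissible* if it has degree 2 or 3 and is not of the form $a(y-e)^3+c(y-e)$ with $c=1$ or $c=-\frac12$.

**Theorem 1.** *Consider (2) on a regular interval.*

*(i) $\dim\mathfrak g=8$ if and only if $q$ and $s$ are constant.*

*(ii) $\dim\mathfrak g=3$ if and only if, for some constant $\omega$,*
$$q'\ne0,\qquad s=0,\qquad 9Dq=4(q-3\omega)(q-12\omega).\tag{5}$$
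*These are the equations equivalent to the Ermakov–Pinney equation*
$$\ddot z+\omega z+cz^{-3}=0,\qquad c\ne0.\tag{6}$$

*(iii) $\dim\mathfrak g=2$ if and only if (i) and (ii) fail and one of the following holds.*

*(a) $h=0$ and, with $\chi=g(fg'-g'')/g'^2$,*
$$\frac{g^3k}{g'^2}-\frac{\chi^2}4-\chi+\frac{g\chi'}{2g'}=\text{const}.\tag{7}$$

*(b) $h\ne0$, and $q\tau$ and $s^2\tau^3$ are constant for some primitive $\tau$ of $1/h$.*

*(c) $hq'\ne0$ and, for some real $\lambda\ne0$, the function*
$$U=-\frac14\Big(\lambda^2+\frac{3\lambda Ds+D^2q}{Dq}\Big)\tag{8}$$
*satisfies*
$$Dq+(q+3\lambda^2)(\lambda^2+2U)+9\lambda s=0,\qquad 9DU+18U(U+\lambda^2)+6\lambda^4+2\lambda^2q=0.\tag{9}$$
*These are the equations equivalent, for an admissible $P$, to*
$$z\ddot z+\dot z^3P(1/\dot z)=0\qquad\text{in cases (a) and (b)},\tag{10}$$
$$\ddot z+\dot z=P(z+\dot z)\qquad\text{in case (c)}.\tag{11}$$

*(iv) In all other cases $\dim\mathfrak g=1$.*

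For $h\neq0$, the criterion in (i) and dimension criteria for $s=0$ are contained in [10]. The normal forms are adaptations of classical ones [4,7].

When $k=0$, the variable $X=\int F\,dx$, with $F=e^{\int f dx}$, turns (2) into the Liénard equation [2,11]
$$\ddot X+G(X)\dot X+H(X)=0,\qquad G=g,\quad H=Fh.\tag{12}$$
On an interval where $P(y)\neq0$, choose functions $E\ne0$, $W$ and $R$ with
$$P\,\frac{dE}{dy}=E,\qquad \frac{dW}{dy}=E,\qquad R=PE.\tag{13}$$

**Theorem 2.** *Let (12) be non-linearizable on a regular interval, with $\dim\mathfrak g\ge2$. Up to affine changes of $t$ and $X$, it is (6), or one of the three families of [2] recalled in (34), or one of the following.*

*(N1) $P$ is admissible, the second generator is $(t-X)\partial_t+R\,\partial_X$, and*
$$X=W,\qquad G=\frac{P''}{2E},\qquad H=\frac{PP'''}{6E}.\tag{14}$$

*(N2) $P$ is admissible, the second generator is $e^{-t}(X\partial_t+X^3R\,\partial_X)$, and, for $X\neq0$,*
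$$X=\frac1W,\qquad G=1+2P'-3XR-\frac{P''}{2XE},\qquad H=X^3E^2P(y)\,P\Big(y-\frac1{XE}\Big).\tag{15}$$

*(N3) $Q(u)$ is a real polynomial of degree at most two with $Q(0)\neq0$, and, where $u>0$ and $Q>0$,*
$$X=\int\frac{u\,du}{Q^{3/2}},\qquad G=\frac{3(Q-uQ')}{2u\sqrt Q},\qquad H=\frac{Q-uQ'}{2Q^{3/2}}.\tag{16}$$

*Conversely, N1 and N2 have exactly two symmetries and N3 has the algebra $sl(2,\mathbb R)$. Each has a symmetry that is not fibre preserving.*

The next result drops the regularity assumption.

**Theorem 3.** *Let $G,H$ be smooth on any open interval $I$. Suppose that $q$ or $s$ is nonconstant and that $\dim\mathfrak g\ge2$. Then one of the following holds.*

*(a) $G$ and $H$ are analytic on $I$, so (12) is the analytic continuation of an equation of Theorem 2.*

*(b) After affine changes of $t$ and $X$, we have $0\in I$. For $X\le0$ the equation is the linearizable modified Emden equation*
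$$\ddot X-(1+3X)\dot X+X^2+X^3=0.\tag{17}$$
*For $X>0$ it is the analytic continuation of N2, with $P(0)=0$, $P'(0)=-1$, and $R\to1$ as $y\to0$.*

*Every $P$ of degree 2 or 3 with $P(0)=0$ and $P'(0)=-1$ gives, near $X=0$, a smooth non-analytic equation as in (b). It has exactly two symmetries.*

Near any point, (2) is equivalent to an equation (12) (Sec. II B). So Theorem 3 also describes the non-regular points for $n=3$.

**Theorem 4.** *If $G$ and $H$ extend meromorphically to $\mathbb C$ and (12) is not linearizable, then all its point symmetries are fibre preserving.*

Thus the conclusion $\xi_x=0$ of [1,2] is correct for polynomial, rational and entire $G,H$. It fails for coefficients that are only analytic on the real line, as (35) below shows.

**Theorem 5.** *Let $n\ge4$ and $f_n\ne0$ on $I$. Then $\dim\mathfrak g\le3$. Up to a scaling of $t$ and a change $z=z(x)$, the equations with $\dim\mathfrak g\ge2$ are*
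$$z^\delta(\ddot z+\lambda\dot z)=P(\dot z+\lambda z),\qquad \delta,\lambda\in\{0,1\},\quad \deg P=n.\tag{18}$$
*Those with $\dim\mathfrak g=3$ are*
$$\dot w=\frac{\lambda}{n-2}\,w+cw^n,\qquad w=\dot z+\lambda z+a,\tag{19}$$
*with constants $\lambda$, $a$ and $c\neq0$.*

The case $\delta=1$ is the one found in [3].

### C. Methodology

We use the transformations $t\mapsto t-\phi(x)$, which preserve the class (2) but not its subclass $k=0$. They lift a classical substitution for Abel equations and were used for that purpose by Boyko [12]. We solve the determining equations in the larger class, using auxiliary equations as in [2], and then return to $k=0$. The ways of returning are indexed by the solutions of an Abel equation. Its particular solutions of the simplest kind give the families of [2], and the others give the new families.

Section II sets up the determining equations. Sections III–VI prove Theorem 1, Sec. VII proves Theorem 2, and Sec. VIII proves Theorem 5. Theorems 3 and 4 are proved in Appendices A and B.

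## II. DETERMINING EQUATIONS FOR THE INFINITESIMAL SYMMETRIES

### A. The invariance condition

Put $f_j=0$ for $j<0$ and $j>n$. The field $Y=\xi\partial_t+\eta\partial_x$ is a symmetry of (1) if and only if
$$\begin{aligned}&\eta_{tt}+(2\eta_{tx}-\xi_{tt})\dot x+(\eta_{xx}-2\xi_{tx})\dot x^2-\xi_{xx}\dot x^3\\&\quad+\sum_j\Big[f_j'\eta+(j+1)f_{j+1}\eta_t+\big((j-1)\eta_x+(2-j)\xi_t\big)f_j+(4-j)f_{j-1}\xi_x\Big]\dot x^j=0.\end{aligned}\tag{20}$$
For (2) this means that the following four expressions vanish:
$$\begin{aligned}
\Delta_3&=\xi_{xx}-f\xi_x-k'\eta-2k\eta_x+k\xi_t,\\
\Delta_2&=\eta_{xx}-2\xi_{tx}+(f\eta)_x+2g\xi_x+3k\eta_t,\\
\Delta_1&=2\eta_{tx}-\xi_{tt}+g'\eta+2f\eta_t+g\xi_t+3h\xi_x,\\
\Delta_0&=\eta_{tt}+h'\eta-h\eta_x+g\eta_t+2h\xi_t .
\end{aligned}\tag{21}$$

**Lemma 1.** *The symmetries of (1) on a rectangle are exponential polynomials in $t$, with finitely many exponents independent of $x$. An element of $\mathfrak g$ is determined by its restriction to any rectangle. If the coefficients are analytic, every symmetry on a rectangle extends to $\mathbb R\times I$.*

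*Proof.* By Lie's theorem the algebra has dimension at most eight. It is invariant under $\mathrm{ad}\,\partial_t$, which gives the first claim. Expand $\xi,\eta$ in a finite $\partial_t$-invariant space of exponential polynomials. The coefficients of $\dot x^2$ and $\dot x^3$ in (20) then form a nonsingular linear system of second order ODEs in $x$. This gives uniqueness and extension to $I$. In the analytic case the remaining equations persist by continuation. ∎

### B. Equivalence transformations

With $p=dt/dx$, Eq. (2) becomes the Abel equation
$$p'=k+fp+gp^2+hp^3.\tag{22}$$
The change $T=t-\phi(x)$, with $\psi=\phi'$, gives
$$\tilde h=h,\quad \tilde g=g+3h\psi,\quad \tilde f=f+2g\psi+3h\psi^2,\quad \tilde k=k+f\psi+g\psi^2+h\psi^3-\psi'.\tag{23}$$
The change $z=z(x)$, with $\rho=z'$, gives
$$\tilde h=\rho h,\qquad \tilde g=g,\qquad \tilde f=(f-\rho'/\rho)/\rho,\qquad \tilde k=k/\rho^2.\tag{24}$$
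Both changes leave $q$, $s$ and $D$ unchanged. The scaling $T=\alpha t$ multiplies them by $\alpha^{-2}$, $\alpha^{-3}$ and $\alpha^{-2}$.

By (23), $\tilde k=0$ exactly when $\psi$ solves (22). Hence (2) is locally equivalent to a Liénard equation. If $h\neq0$, the variables $T=t+\int g\,dx/(3h)$ and $\tau=\int dx/h$ bring (2) to
$$\ddot\tau+s\,\dot\tau^3+\tfrac13q\,\dot\tau^2+1=0.\tag{25}$$

### C. Auxiliary equations

The Liouville invariants of (2) are
$$L_1=g''-fg'+3k'h+6kh',\qquad L_2=3h''+3(fh)'-2gg'.$$
We use the following classical facts [4–7].

1. Equation (2) is locally linearizable if and only if $L_1=L_2=0$. Otherwise $\dim\mathfrak g\le3$.
2. The tensor $(L_1dx+L_2dt)\otimes(dx\wedge dt)$ is invariant under point transformations.

By the second fact, every symmetry satisfies
$$\eta L_1'+(2\eta_x+\xi_t)L_1+\xi_xL_2=0,\tag{26}$$
$$\eta L_2'+\eta_tL_1+(\eta_x+2\xi_t)L_2=0.\tag{27}$$
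For $k=0$ these are the auxiliary equations of [2]. Differentiating (4) gives
$$q'=L_2,\qquad 9s'=3hL_1-gL_2 .$$
On an interval where $h=0$ we have $q=-g^2$, so $q'=0$ implies $L_1=0$ there. Hence $L_1\equiv L_2\equiv0$ if and only if $q$ and $s$ are constant.

## III. EIGHT PARAMETER SYMMETRIES

Let $q,s$ be constant and $h\ne0$. The system
$$\theta_\tau=\theta_{TT},\qquad \theta_{TTT}+\tfrac13q\,\theta_T+s\,\theta=0$$
has a three-dimensional space of solutions. On a curve $\theta=0$ we have
$$\theta_T=-\theta_\tau\dot\tau,\qquad \theta_{T\tau}=-\tfrac13q\,\theta_T,\qquad \theta_{\tau\tau}=-\tfrac13q\,\theta_\tau-s\,\theta_T .$$
So differentiating $\theta=0$ twice gives $\theta_\tau$ times the left side of (25).

For a basis $\theta_1,\theta_2,\theta_3$, the determinant of $(\theta_i,\theta_{i,T},\theta_{i,\tau})$ is a nonvanishing Wronskian. Thus $[\theta_1:\theta_2:\theta_3]$ is a local diffeomorphism to the projective plane that maps solutions to lines. Its pull-back of $sl(3,\mathbb R)$ gives eight symmetries. If $r^3+\frac13qr+s$ has distinct roots $r_i$, the general solution is $\sum_i c_i\exp(r_iT+r_i^2\tau)=0$.

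If $h=0$, then $g$ is constant. Equation (22) is then a linear second order equation for $e^{-gt}$ as a function of $x$, or for $t$ if $g=0$. This proves Theorem 1(i).

## IV. NON-MAXIMAL SYMMETRIES

In Secs. IV–VI the interval is regular and $q,s$ are not both constant. Then $(L_1,L_2)$ vanishes nowhere. No two independent symmetries commute, because Lie's canonical variables would locally give $y''=\Phi(x)$, or $y''=\Phi(y')$ with $\Phi$ cubic. In both cases $L_1=L_2=0$.

### A. The case $h=0$

Here $gg'\neq0$. Take $g$ as the new $x$, and remove $f$ by (23) with $\psi=-f/(2g)$.

Then $\Delta_0=0$ reads $\eta_{tt}+x\eta_t=0$. The exponent $-x$ is not constant, so Lemma 1 gives $\eta_t=0$. Next, $\Delta_1=0$ reads $\xi_{tt}=x\xi_t+\eta$. The same argument gives $\xi_{tt}=0$, so $\eta=-x\xi_t$.

Now $\partial_t\Delta_2=0$ gives $\xi_{tx}=0$, and then $\Delta_2=0$ gives $\xi_x=0$. Thus
$$Y=(c_1t+c_0)\partial_t-c_1x\partial_x,\qquad \Delta_3=c_1(xk'+3k).$$
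So $\dim\mathfrak g\le2$, with equality exactly when $x^3k$ is constant. By (23) and (24), $x^3k$ is the left side of (7).

### B. The case $h\ne0$: generators with $\eta_t=0$

Here and in Secs. IV C and V we use the form (25), writing $t,x$ for $T,\tau$. Thus $h=1$, $g=0$, $f=q/3$, $k=s$, and a prime means $D$. Also $L_1=3k'$ and $L_2=3f'$.

Let $\eta_t=0$. Then $\Delta_0=\Delta_1=0$ gives $\xi=c_1t+c_0$ and $\eta=2c_1x+c_2$. The remaining equations are
$$(f\eta)'=0,\qquad k'\eta+3c_1k=0.$$
If $c_1=0\neq c_2$, or if $c_1\neq0$ and $\eta$ has a zero in $I$, then $f$ and $k$ are constant, which is excluded. So a second symmetry of this kind exists exactly under condition (b). It is unique up to a factor and a multiple of $\partial_t$, and its $\eta$ vanishes nowhere.

If $q'=0$, then $k'\ne0$, and (27) forces $\eta_t=0$ for every symmetry. So $\dim\mathfrak g\le2$ in that case.

### C. The case $hq'\ne0$: exponential generators

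Put $\kappa=k'/f'$ and $\mu=f''/f'$. Equation (27) and $\Delta_0=0$ are together equivalent to
$$4\xi_t=-(\eta_{tt}+\kappa\eta_t+\mu\eta),\qquad 2\eta_x=\eta_{tt}-\kappa\eta_t-\mu\eta.\tag{28}$$
Also $\Delta_2+\partial_x\Delta_0=0$ reads
$$\eta_{ttx}+(f\eta)_x+3k\eta_t=0.\tag{29}$$

Let $[\partial_t,Y]=\lambda Y$ with $\lambda\ne0$. Then (28) says
$$\lambda\xi=U\eta,\qquad \eta_x=(\lambda^2+2U)\eta,\tag{30}$$
with $U$ as in (8). In particular $\eta$ vanishes nowhere. Substituting (30) into (29) and into $\Delta_1=0$ gives the two conditions (9). The first is a quartic in $\lambda$, so there are at most four values of $\lambda$ to test.

Conversely, assume (9), and define $Y$, proportional to $e^{\lambda t}$, by (30). Then (27) holds and $\Delta_0=\Delta_1=\Delta_2=0$. Expanding (21) gives the identity
$$\begin{aligned}3\big[(f'\eta)_x+k'\eta_t+2f'\xi_t\big]={}&6\Delta_{3,t}+\Delta_{2,tt}+3\Delta_{2,x}-2\Delta_{1,tx}\\&+3\big[\Delta_{0,xx}+(f\Delta_0)_x-k\Delta_{0,t}\big].\end{aligned}$$
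Its left side is that of (27). Hence $\lambda\Delta_3=0$, and $Y$ is a symmetry.

## V. THREE PARAMETER SYMMETRIES

Let $\dim\mathfrak g=3$. By Sec. IV we have $hq'\ne0$. Every solvable three-dimensional real Lie algebra has a two-dimensional abelian ideal, so $\mathfrak g$ is simple. Therefore $\mathrm{ad}\,\partial_t$ has trace zero on $\mathfrak g/\mathbb R\partial_t$. It follows that there is a real constant $\sigma$ with $\eta_{tt}=\sigma\eta$ for all symmetries.

By (28), the pair $(\eta,\eta_t)$ satisfies a closed first order linear system. Moreover $\eta=0$ only for multiples of $\partial_t$. So at each point $(\eta,\eta_t)$ takes every value in $\mathbb R^2$, and we may split equations with respect to $\eta$ and $\eta_t$.

Put $\varphi=f+\sigma$. Equation (29), and the coefficient of $\eta_t$ in $\partial_t\Delta_1=0$, give
$$\varphi(\mu-\sigma)=2\varphi',\qquad \varphi\kappa=6k,\qquad \kappa'=\kappa(\mu-\sigma).\tag{31}$$
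The first and third relations give $\varphi\kappa'=2\kappa\varphi'$. The derivative of the second gives $\varphi\kappa'=5\kappa\varphi'$. Since $\varphi'\ne0$, we get $\kappa=0$ and $k=0$.

Now (26) gives $\xi_x=0$, and $\Delta_1=0$ becomes $3\mu=5\sigma+8f$. With (31) this yields
$$3f'=(f+\sigma)(4f+\sigma),$$
which is (5) with $\sigma=-4\omega$.

Conversely, assume (5). Then $h\ne0$, since $h=s=0$ would give $q=0$. Hence $q\ne3\omega$. Define $z>0$ and $c=\pm1$ by $q=3\omega-9cz^{-4}$. Then (5) says $Dz=\omega z+cz^{-3}$.

Take $z$ as the dependent variable and remove $g$ by (23). Then $h=\omega z+cz^{-3}$, and (4) gives $f=k=0$. This is (6). It is not linearizable, and it has the $sl(2,\mathbb R)$ generators
$$a(T)\partial_T+\tfrac12\dot a\,z\partial_z,\qquad \dddot a+4\omega\dot a=0.\tag{32}$$
This proves Theorem 1(ii). The solutions of (6) are elementary, because $u=z^2$ satisfies $\dddot u+4\omega\dot u=0$.

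## VI. TWO PARAMETER SYMMETRIES

### A. The general equations

If $\dim\mathfrak g=2$, the second generator can be chosen with $\eta_t=0$ or with $[\partial_t,Y]=\lambda Y$. So Sec. IV proves the criteria (a)–(c). The following reductions are valid on any interval where $\eta\neq0$.

*Type I:* $Y=(t+\xi_0(x))\partial_t+\eta(x)\partial_x$. Solve $\eta z'=z$ with $z>0$, and solve $\eta\phi'=\phi+\xi_0$. With $T=t-\phi$ we get $Y=T\partial_T+z\partial_z$. Invariance forces (22) to take the form $z\,dp/dz=P(p)$ with $\deg P\le3$. This is (10).

*Type II:* after scaling time, $Y=e^{-t}(\xi(x)\partial_t+\eta(x)\partial_x)$. With $T=t-\int\xi\,dx/\eta$ and a suitable $z(x)$, we get $Y=e^{-T}\partial_z$. Its invariants $w=z+\dot z$ and $\dot w$ must satisfy $\dot w=P(w)$ with $\deg P\le3$. This is (11).

It remains to decide which $P$ give exactly two symmetries. The point transformation $z=e^{\tilde t}$, $T=\tilde z e^{\tilde t}$ maps (10) to (11) with the same $P$. By Lemma 1 it suffices to treat (10).

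If $\deg P\le2$, then $h=0$. The dimension is 8 for $\deg P\le1$ and 2 for $\deg P=2$.

If $\deg P=3$, a constant shift of $p$ gives $P=a_3p^3+a_1p+a_0$. Then
$$q=\frac{3a_3(a_1-1)}{z^2},\qquad s=\frac{a_0a_3^2}{z^3},\qquad Dq=-\frac{6a_3^2(a_1-1)}{z^4}.$$
So the dimension is 8 exactly when $(a_0,a_1)=(0,1)$, and 3 exactly when $(a_0,a_1)=(0,-\frac12)$. This completes the proof of Theorem 1.

### B. General solutions

With the notation (13), the solutions of (10) and (11) are, respectively,
$$z=E(y),\quad T=yE(y)-W(y),$$
$$T=\ln|E(y)|,\quad z=y-W(y)/E(y).$$
The two constants of integration are those contained in $E$ and $W$. Each real root $e$ of $P$ gives the further solutions $T=ez+C$ and $z=e+Ce^{-T}$, respectively.

## VII. THE MIXED QUADRATIC-LINEAR EQUATION

For (12), $\Delta_3=0$ says $\xi_{XX}=0$. Let $Y$ be an eigenvector of $\mathrm{ad}\,\partial_t$ modulo $\partial_t$, with eigenvalue $\lambda$. Then
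$$Y=\xi\partial_t+e^{\lambda t}\eta(X)\partial_X,\qquad \xi_X=be^{\lambda t},\qquad \xi_t=\ell e^{\lambda t},\qquad \ell=\lambda bX+m,$$
with constants $b,m$. The other determining equations become
$$\begin{aligned}&\eta''=2b(\lambda-G),\\&\eta G'+2\lambda\eta'+\ell(G-\lambda)+3bH=0,\\&\eta H'+(2\ell-\eta')H+\lambda(\lambda+G)\eta=0.\end{aligned}\tag{33}$$

### A. Two symmetries, $b=0$

We may take $\eta=X$ or $\eta=1$. The case $\eta=1$, $m=0$ gives a linear equation. The other cases integrate to the families of [2]:
$$\begin{aligned}
G&=\tfrac{\lambda(m-2)}m+g_1X^{-m},& H&=h_1X^{1-2m}-\tfrac{\lambda g_1}{m}X^{1-m}-\tfrac{\lambda^2(m-1)}{m^2}X;\\
G&=g_1-2\lambda\ln X,& H&=X\big(h_1-\lambda(\lambda+g_1)\ln X+\lambda^2\ln^2X\big);\\
G&=\lambda+g_1e^{-mX},& H&=h_1e^{-2mX}-\tfrac{\lambda g_1}me^{-mX}-\tfrac{\lambda^2}m .
\end{aligned}\tag{34}$$

### B. Two symmetries, $b\ne0$

By Sec. VI, the equation arises from (10) or (11) through $t=T-\phi(z)$. Since $k=0$, the function $\psi=\phi'$ solves the corresponding Abel equation.

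*Type I.* The function $y=\psi$ satisfies $z\,dy/dz=P(y)$, and $Y(t)=t+\phi-yz$. Since $d(\phi-yz)=-z\,dy$ and $b\ne0$, the function $y$ is not constant. Hence $z=E(y)$ and $Y(t)=t-W$.

As $Y(t)$ is affine in $X$, we may take $X=W$. Then $dX/dz=P$. Equation (10) has $h=P'''/(6z)$, and (23) gives $\tilde g=P''(y)/(2z)$. Now (24) yields (14), and $Y(X)=zP=R$.

*Type II.* Here $Y(t)=-e^{-T}\psi$, so $\psi$ vanishes at no more than one point. Elsewhere put $v=1/\psi$ and $y=z+v$. Since $T=\phi(z)$ solves (11),
$$dy/d\phi=P(y),\qquad d(e^\phi v)=e^\phi dy .$$
Moreover $Y(t)=-e^{-t}/(e^\phi v)$, so a constant $y$ would give $b=0$. Hence $e^\phi=E(y)$ and $Ev=W$, and we may take $X=1/W$. Then $dX/dz=-X^3E^2P(y)$.

Equation (11) has $h=-P(z)$ and $g=1-P'(z)$, where $z=y-v$ and $v=1/(XE)$. So (23) and (24) give
$$G=1-P'(y-v)-3P(y-v)/v,\qquad H=X^3E^2P(y)P(y-v).$$
Expanding $G$ in powers of $v$ gives (15). The generator in N2 is $-Y$.

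### C. Three symmetries

In the variable $u=z^2$, Eq. (6) has $f=-1/(2u)$, $h=2\omega u+2c/u$ and $g=k=0$. The solutions of $\psi'=f\psi+h\psi^3$ are $\psi=0$, which gives (6) itself, and
$$\psi=\pm Q^{-1/2},\qquad Q=4c+Cu-4\omega u^2 .$$
The sign is removed by $t\to-t$. Since $h=(Q-uQ')/(2u)$, Eq. (23) gives
$$\tilde f=\frac1u-\frac{3Q'}{2Q},\qquad \tilde g=\frac{3h}{\sqrt Q}.$$
Removing $\tilde f$ yields (16). The generators (32) become
$$\Big(a-\frac{u\dot a}{\sqrt Q}\Big)\partial_t+u\dot a\,\partial_u,\qquad a=a(T),\quad T=t+\int\frac{du}{\sqrt Q}.$$
They have $\xi_X=\frac12Q'\dot a-\sqrt Q\,\ddot a$, which is nonzero for suitable $a$.

The constructions in Secs. VII B and C are reversible, so Theorem 2 follows.

### D. Examples

The choice $Q=4$ gives (3). The choice $Q=u^2-1$ gives, after analytic continuation and a scaling of time,
$$\ddot x+\frac{3(1+2x^2)}{\sqrt{1+x^2}}\,\dot x+2x+4x^3=0.\tag{35}$$
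This is a Duffing oscillator with positive damping, analytic on the whole real line. It has $q=6-9/(1+x^2)$ and $s=0$. Its algebra is spanned by $\partial_t$ and
$$e^{\pm2t}\Big[x\partial_t-2(1+x^2)\big(\sqrt{1+x^2}\mp1\big)\partial_x\Big].$$

Family N1 with $P=\frac12y(1-y^2)$ and $E=y^2/(1-y^2)$, written in the variable $y$, is
$$\ddot y+\frac{2\dot y^2}{y(1-y^2)}-\frac{3(1-y^2)}{2y}\dot y-\frac{(1-y^2)^3}{4y^3}=0 .$$
Its second generator is $(t+y-\operatorname{artanh}y)\partial_t+\frac12y(1-y^2)\partial_y$.

For Theorem 3(b), take $P=y^2-y$. Let $\Omega>0$ solve $\Omega e^\Omega=e^{-1/X}$ for $X>0$, and put $\Omega=0$ for $X\le0$. Set $\eta=X^3(1+\Omega)^2$, $\lambda=-1$, $b=1$ and $m=0$. The first two equations of (33) then define smooth $G,H$ on $\mathbb R$. The resulting equation has exactly two symmetries and is linearizable on the half-line $X<0$.

## VIII. EQUATIONS OF DEGREE $n\ge4$

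Choose $x$ so that $f_n=\pm1$. Put $\nu=(n-2)/(n-1)$ and $A=f_{n-1}/(nf_n)$. The coefficients of $\dot x^{n+1}$, $\dot x^n$ and $\dot x^{n-1}$ in (20) give $\xi=\xi(t)$, $\eta=\nu\dot\xi x+\beta(t)$ and
$$\nu\ddot\xi x+\dot\beta+A'(\nu\dot\xi x+\beta)+(1-\nu)A\dot\xi=0.\tag{36}$$
The term $\beta$ is the one omitted in [3]. Evaluating (36) at two values of $x$ gives a closed linear system for $(\dot\xi,\beta)$. Hence $\dim\mathfrak g\le3$.

### A. Three parameter symmetries

If $\dim\mathfrak g=3$, the initial values of $(\dot\xi,\beta)$ are arbitrary. By (36), both $A'$ and $\nu xA'+(1-\nu)A$ are affine in $x$. This forces $A=\lambda x+a$, and (36) becomes
$$\nu\ddot\xi+\lambda\dot\xi=0,\qquad \dot\beta+\lambda\beta+(1-\nu)a\dot\xi=0 .$$
By a dimension count, all solutions of this system must be symmetries. For $w=\dot x+\lambda x+a$, the prolonged generators satisfy
$$Y(w)=(\nu-1)\dot\xi w,\qquad Y(\dot w)=(\nu-1)\ddot\xi w+(\nu-2)\dot\xi\dot w .$$
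The generator $e^{-\lambda t}\partial_x$ forces the equation to have the form $\dot w=P(w)$. Those with $\dot\xi\ne0$ preserve it exactly when $wP'-nP=-\lambda w/\nu$. This gives (19), and also the converse. Equation (19) is a case of (18) with $\delta=0$.

### B. Two parameter symmetries

If $\dim\mathfrak g=2$, scale time so that the second generator has
$$\dot\xi=me^{-\lambda t},\qquad \eta=e^{-\lambda t}(\nu mx+d),\qquad \lambda\in\{0,1\}.$$

If $m=0$, put $z=x$. The invariants $w=\dot z+\lambda z$ and $\dot w$ give (18) with $\delta=0$.

If $m\ne0$, normalize to $m=1$ and $d=0$. Suppose that $0\in I$. For $j<n$, Eq. (20) expresses $\nu xf_j'+\frac{n-j}{n-1}f_j$ through $x$ and $f_{j+1}$, and such an equation has at most one smooth solution. The equation would then be (19) with $a=0$ and $\lambda$ replaced by $\nu\lambda$, since that equation admits the same generator. But it has three symmetries.

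So $0\notin I$. With $z=|x|^{1/\nu}$ we get $Y=\xi\partial_t+\dot\xi z\partial_z$. Its invariants $w=\dot z+\lambda z$ and $z\dot w$ give (18) with $\delta=1$.

Conversely, each equation (18) admits the generator just described. This proves Theorem 5.

To solve (18) where $w$ is not constant, use $w$ as a parameter. Then
$$\frac{dz}{dw}=\frac{z^\delta(w-\lambda z)}{P(w)},\qquad t=\int\frac{z^\delta\,dw}{P(w)} .$$
The first equation is linear in $z$ for $\delta=0$ and linear in $1/z$ for $\delta=1$. The remaining solutions satisfy $\dot z+\lambda z=e$, with $P(e)=0$.

## IX. CONCLUSION

We have determined the point symmetries of (1) in every degree, and have reduced every case with a second symmetry to explicit quadratures. The list of [2] for the mixed quadratic-linear equation is completed by the families N1–N3. On a whole interval, the only further equations are their analytic continuations and the non-analytic ones of Theorem 3(b). For $n\ge4$, zeros of the leading coefficient are covered only when the coefficients are analytic. The smooth case at such zeros is not treated here.

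## APPENDIX A: SMOOTH COEFFICIENTS ON A WHOLE INTERVAL

We prove Theorem 3. Fix a regular subinterval $J_0$ on which the equation is not linearizable. Fix also an eigenvector $Y\in\mathfrak g\otimes\mathbb C$ as in Sec. VII, with $\lambda$ real if possible. By Sec. IV, $\eta\neq0$ on $J_0$. If $\lambda$ is real and $b\neq0$, normalize $Y$ and define $W,R$ as follows:
$$\begin{aligned}&\text{type I:}&&Y=(t-X)\partial_t+\eta\partial_X,&&(W,R)=(X,\eta);\\&\text{type II:}&&Y=e^{-t}(X\partial_t+\eta\partial_X),&&(W,R)=(1/X,\eta/X^3).\end{aligned}$$

### (i) Points of analyticity

A smooth solution of a system $xu'=\Phi(x,u)$, with $\Phi$ analytic near $(0,u(0))$, is analytic at $0$. Indeed, its Taylor series is a formal solution, and every formal power series solution of such a system converges [13]. The difference $d$ between the solution and this sum is flat and satisfies $|xd'|\le C|d|$. So it vanishes by Gronwall's inequality.

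It follows that $\eta,G,H$ are analytic near $X_0$ in each of three cases.

(α) *$\eta(X_0)\ne0$.* Then (33) is a nonsingular analytic system.

(β) *$X_0$ is a simple zero of $\eta$.* Then (33) has the form above in the unknowns $\eta/(X-X_0),\eta',G,H$.

(γ) *$Y$ has type II and $X_0=0$ is a zero of order exactly two.* Then (33) gives $H(0)=0$. Write $\eta=X^2\rho$, $\eta'=X\zeta$ and $H=X\hat H$. Then $\rho(0)\ne0$ and
$$\begin{aligned}X\rho'&=\zeta-2\rho,&X\zeta'&=-2(1+G)-\zeta,\\ X\rho G'&=2\zeta+G+1-3\hat H,&X\rho\hat H'&=(2+\zeta-\rho)\hat H+(G-1)\rho .\end{aligned}$$

If $b=0$, then $\eta$ is affine, and (α) and (β) give alternative (a).

### (ii) The case $b\ne0$ with $\lambda$ not real

Here $\dim\mathfrak g=3$, the eigenvalue $\lambda$ is imaginary, and the equation on $J_0$ is N3 with $Q''<0$. Let $J$ be the maximal interval on which this representation holds. On it $u$ is monotone and bounded.

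Suppose that $J$ has an endpoint in $I$. The limit of $u$ there is not $0$, since $G$ is bounded. It is not a zero of $Q$, since $X$ is bounded. Hence $|\eta|=\text{const}\cdot u^2Q^{-3/2}$ has a nonzero limit. By (α) the representation continues past the endpoint, which is a contradiction. So $J=I$ and (a) holds.

### (iii) The case $b\neq0$ with $\lambda$ real

Let $J\supset J_0$ be the maximal interval on which $G,H$ are analytic. Remove from $J$ the zeros of $\eta$, and also $X=0$ in type II. On each remaining component $K$, Sec. VII B gives (14) or (15) with $\deg P\ge2$. The function $y$ is monotone on $K$, and
$$R_W=P'(y)+1,\qquad (\ln|E|)_W=1/R,\qquad (\ln|R|)_y=(P'+1)/P.\tag{A1}$$

*Claim 1. If $R_W\to0$ at an end of $K$, then $y\to y_*$ with $P'(y_*)=-1$, and $R$ has a finite nonzero limit.*

The first assertion holds because $P'$ is a nonconstant polynomial. The second holds because $(P'+1)/P$ is regular at $y_*$, whether or not $P(y_*)=0$.

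*Claim 2. Let $X_0\in I$ be an end of $K$ with $\eta(X_0)=0$, and with $X_0\neq0$ in type II. Then $R_W<0$ at $X_0$.*

By Claim 1 the zero is simple. Suppose that $R_W>0$ there. Then $E\to0$ by (A1). In type I, $q$ and $s$ are constant multiples of $E^{-2}$ and $E^{-3}$, not both zero. In type II, $y$ has a finite limit, so $z=y-W/E$ is unbounded, while $q$ and $s$ are polynomials in $z$, not both constant. In either type $q$ or $s$ would be unbounded at $X_0$, which is impossible.

The zeros in Claim 2 lie in $J$, by (β). No component $K$ has two of them as ends, because $R_W$ would have opposite signs there. So $J$ contains only finitely many zeros of $\eta$.

If $J=I$, alternative (a) holds. Otherwise, by (α)–(γ) and Claim 2, an endpoint of $J$ in $I$ can only be $X=0$ in type II, with $\eta=O(X^3)$.

### (iv) The exceptional point

Now $R$ is smooth in $X$ near $0$, and $R_W=-X^2R_X\to0$. By Claim 1, $R\neq0$ at $X=0$ and $y\to y_*$. Scale $X$ so that $R=1$ at $X=0$, and shift $y$ so that $y_*=0$.

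Since $|W|\to\infty$ and $dW=R\,dy/P$, we must have $P(0)=0$. As $P'(0)=-1$, we obtain
$$W=-\ln|y|+(\text{a function analytic at }y=0).$$
Hence $W\to+\infty$, and $J=I\cap(0,\infty)$. Moreover $y$ is an analytic function of $e^{-1/X}$ near the endpoint, so $\eta-X^3$ is flat at $X=0$.

This argument applies to every non-linearizable regular subinterval, and it places each of them in $X>0$. So $L_1=L_2=0$ for $X<0$. There $G$ is affine and $\eta$ is a polynomial, which must equal its Taylor series $X^3$. Then (33) gives (17).

Conversely, let $P(0)=0$, $P'(0)=-1$, and normalize $E$ so that $R\to1$ as $y\to0$. The same expansion of $W$ shows that $\eta=X^3R$ extends smoothly by $X^3$ to $X\le0$. The first two equations of (33) define smooth $G,H$, and the third holds on both sides.

At a root of $a(y-e)^3+c(y-e)$ the derivative equals $c$ or $-2c$. For $c=1$ or $c=-\frac12$ neither value is $-1$. So $P$ is admissible, and there are exactly two symmetries. The equation is not analytic, since it is linearizable on one side of $0$ only. ∎

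## APPENDIX B: MEROMORPHIC COEFFICIENTS

We prove Theorem 4. Suppose that (33) has a solution, possibly complex, with $b\ne0$.

The first equation continues $\eta$ along all paths avoiding the poles of $G$ and $H$. Two branches differ by an affine function $\eta_0$, which solves (33) with $b=m=0$. Suppose that $\eta_0\neq0$. If $\lambda\eta_0'\ne0$, then $G$ has a logarithmic singularity. If $\lambda\eta_0'=0$, then $G$ is constant and $H$ is affine. Both cases are excluded, so $\eta$ is single valued and hence meromorphic.

Eliminating $G$ and $H$ from (33) gives
$$\eta^2\eta''''+3\ell\eta\eta'''-\ell\eta'\eta''-6b\lambda\eta\eta''+4b\lambda\eta'^2+2\ell^2\eta''-8b\lambda\ell\eta'+12b^2\lambda^2\eta=0 .$$
At a pole of $\eta$ of order $j$, the first term has order $3j+4$ and the others have order at most $2j+3$. So $\eta$ is entire.

By Wittich's theorem [14], an algebraic differential equation with polynomial coefficients and only one term of highest total degree has no transcendental entire solution. So $\eta$ is a polynomial, of degree $d$ say. If $d\ge4$, the first term has degree $3d-4$ and the others have degree at most $2d-2$. Hence $d\le3$.

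Then $G$ is affine, so $L_1=0$, and (26) gives $bL_2=0$. The equation would be linearizable. Therefore $b=0$ for every eigenvector.

The eigenvectors and $\partial_t$ span $\mathfrak g\otimes\mathbb C$, unless $\dim\mathfrak g=3$ and $\omega=0$. In that case the equation is (6), whose symmetries are fibre preserving, or N3 with $Q''=0$. For N3, the generator with $a=T$ has $b=Q'/2$, so $Q$ is constant. Then (16) makes $G$ a nonzero multiple of $(X-X_0)^{-1/2}$, which is not meromorphic. ∎
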